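\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Optimal eigenvalue enclosures for Dirac operators]{Optimal eigenvalue enclosures for non-selfadjoint Dirac operators on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
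We determine, for every $v>0$, the set of all non-embedded eigenvalues of one-dimensional Dirac operators with mass $m$ and non-Hermitian potential of $L^1$-norm at most $v$. For $v<\pi/2$ it is given by the two open disks with diameters $\pm(m\cos v,m/\cos v)$; for $v>\pi/2$ every point outside the essential spectrum occurs. This replaces the enclosure of Cuenin, Laptev and Tretter, which requires $v<1$ and has strictly larger disks. For complex electric potentials of any size, the exact set is given by the points $\pm m\cos\theta$ with $\theta\in\C$, $|\theta|<v$; for Lorentz scalar potentials it is given by $\pm m/\cos\theta$. We also obtain $L^p$-bounds which are optimal for $m=0$, and optimal up to a factor $3$ in general. Applications concern similarity to the free operator and Dirac operators in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The study of eigenvalue bounds for differential operators with complex potentials owes much to a theorem of Abramov, Aslanyan and Davies \cite{AAD}: every eigenvalue $\lm\notin[0,\infty)$ of $-\rd^2/\!\rd x^2+V$ in $L^2(\R)$ satisfies $|\lm|^{1/2}\le\frac12\|V\|_1$, and this disk cannot be made smaller. In this paper we find the enclosures which have the same property for Dirac operators. In units where $\hbar=c=1$, let $H=H_0+V$ in $L^2(\R)\otimes\C^2$, where
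\begin{equation}\label{H0}
H_0=-\I\frac{\rd}{\rd x}\,\sigma_1+m\,\sigma_3,\quad
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
$m\ge0$, and $V$ is a function with values in the complex $2\times2$ matrices. Recall that $\sigma(H_0)=(-\infty,-m]\cup[m,\infty)$.

Cuenin, Laptev and Tretter \cite[Theorem 2.1]{CLT} proved that, if
\[
v=\|V\|_1:=\int_\R\|V(x)\|\rd x<1,
\]
then the non-embedded eigenvalues of $H$ belong to the two closed disks with diameters
\begin{equation}\label{CLTdisks}
\pm\big[\,m\sqrt{1-v^2},\ m/\sqrt{1-v^2}\,\big].
\end{equation}
An example with point interactions in \cite{CLT} suggested that neither the disks nor the condition $v<1$ could be improved, and Cuenin and Siegl \cite{CS} proved that the disks are asymptotically sharp as $v\to0$. There are analogues on the half-line \cite{Cu} and in higher dimensions \cite{DFS}, but to our knowledge \eqref{CLTdisks} has remained the best enclosure for general $V\in L^1$. Sharper results are known for two special classes of potentials. For the Zakharov--Shabat system, which is a massless Dirac operator with a particular skew-Hermitian potential, Klaus and Shaw \cite{KS} identified $\pi/2$ as the critical $L^1$-norm for the existence of eigenvalues; see \cite{Kl} for AKNS systems. For selfadjoint $H$ with $V=qI$, $q\le0$, Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} obtained the optimal lower bound $m\cos\|q\|_1$ for the eigenvalues in the gap when $\|q\|_1\le\pi$, together with its $L^p$-version.

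Our main result, Theorem \ref{thm1}, states that for an arbitrary matrix potential with $v=\|V\|_1<\pi/2$, all eigenvalues of $H$ belong to the two open disks with diameters
\begin{equation}\label{newdisks}
\pm\big(m\cos v,\ m/\cos v\big).
\end{equation}
Thus $v$ in \eqref{CLTdisks} may be replaced by $\sin v$. If $v=\pi/2$, there are still no eigenvalues on the imaginary axis, and none at all if $m=0$. By Theorem \ref{thmsharp}, nothing more can be said: every point of $\C\setminus\sigma(H_0)$ which is not excluded by these statements is an eigenvalue for some smooth potential of norm $v$. In particular, no enclosure holds for $v>\pi/2$.

Our second main result, Theorem \ref{thmscalar}, concerns electric potentials $V=qI$ and Lorentz scalar potentials $V=q\sigma_3$ with complex-valued $q\in L^1(\R)$ and $m>0$. It needs no smallness assumption. Every non-embedded eigenvalue is of the form
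\begin{equation}\label{cosintro}
z=\pm m\cos\theta\quad\text{or}\quad z=\pm\frac{m}{\cos\theta},\quad\text{respectively, with }\theta\in\C,\ |\theta|<\|q\|_1,
\end{equation}
and again all these points outside $\sigma(H_0)$ occur. The corresponding extremal problem for real Lorentz scalar potentials in $L^p$, $p>1$, is treated in \cite{GV}.

The bound \eqref{CLTdisks} is obtained by replacing the free resolvent kernel by its norm. We follow instead the direction of an eigenfunction, which has to turn from that of the growing free solution to that of the decaying one. A complex variant of the classical Pr\"ufer angle shows that $\|V\|_1$ must exceed the angle between these two directions. For \eqref{cosintro}, arguments of this kind give the sharp bound only on the imaginary axis and in the limit where $z$ approaches $\sigma(H_0)$. We pass to the remaining points by the maximum principle, using Vesentini's theorem \cite{Ve} on the subharmonicity of the spectral radius.

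The paper is organized as follows. Section \ref{secL1} contains the proof of \eqref{newdisks}. In Section~\ref{secsharp} we show that this enclosure is optimal and prove \eqref{cosintro}. In Section \ref{secLp} we treat $V\in L^p$, $1<p<\infty$. The bound obtained there is optimal if $m=0$ or $z^2\in\R$; in the remaining cases we prove optimality only up to a factor $3$. In Section \ref{secBS} we derive a sharp weighted resolvent estimate. It yields similarity of $H$ and $H_0$ for $m=0$ and $\|V\|_1<\pi/2$, as well as an optimal enclosure in higher dimensions. Section \ref{secH} collects the standard facts about $H$ for unbounded $V$ that we use.

We write $|\cdot|$ and $(\cdot,\cdot)$ for the Euclidean norm and scalar product in $\C^N$, the latter being linear in the first argument, and $\|\cdot\|$ for operator norms. For a matrix function $V$, we denote by $\|V\|_p$ the $L^p$-norm of $\|V(\cdot)\|$. The \emph{open} disk with centre $z_0$ and radius $r\ge0$ is $K_r(z_0)$. The symbols $\sigma$, $\sigma_{\rm p}$, $\rho$ stand for spectrum, set of eigenvalues and resolvent set, and $R_0(z):=(H_0-z)^{-1}$. For $V\in L^p$, $1\le p<\infty$, the domain of $H$ consists of all locally absolutely continuous $f\in L^2$ with $-\I\sigma_1f'+(m\sigma_3+V)f\in L^2$. By Section \ref{secH}, this is the operator studied in \cite{CLT}, and $\sigma(H)\setminus\sigma(H_0)$ consists of eigenvalues. Statements in \cite{CLT} are numbered as in the preprint of July 2012.

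\section{Integrable potentials}\label{secL1}

In this section we prove the enclosure \eqref{newdisks}. For $z\in\rho(H_0)$ we define the angle $\delta(z)\in(0,\pi/2]$ by
\begin{equation}\label{delta}
\cos\delta(z)=\frac{\big|\,|z+m|-|z-m|\,\big|}{|z+m|+|z-m|}.
\end{equation}

\begin{theorem}\label{thm1}
Let $V=(V_{ij})_{i,j=1}^2$ with $V_{ij}\in L^1(\R)$. Then every eigenvalue $z\in\rho(H_0)$ of $H$ satisfies
\begin{equation}\label{main}
\delta(z)<\|V\|_1.
\end{equation}
Moreover, the following hold:
\begin{itemize}
\item[\rm i)] If $\|V\|_1\le v$ with $0<v<\pi/2$, then
\begin{equation}\label{disks}
\sigma_{\rm p}(H)\subset K_{mr_v}(mx_v)\cup K_{mr_v}(-mx_v),
\end{equation}
where
\[
x_v:=\frac12\Big(\frac1{\cos v}+\cos v\Big),\quad r_v:=\frac12\Big(\frac1{\cos v}-\cos v\Big).
\]
\item[\rm ii)] If $m>0$ and $\|V\|_1\le\pi/2$, then $\I\R\subset\rho(H)$.
\item[\rm iii)] If $m=0$ and $\|V\|_1\le\pi/2$, then $H$ has real spectrum and no eigenvalues.
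\end{itemize}
\end{theorem}

The proof rests on the following lemma. We state it in $\C^N$ since the case $N=4$ will be needed in Section \ref{secBS}. For $\delta\in(0,\pi/2]$ we set
\begin{equation}\label{h}
h_\delta(\varphi):=\frac{\sin\varphi\,\sin(\delta-\varphi)}{\sin\delta},\quad 0\le\varphi\le\delta.
\end{equation}

\begin{lemma}\label{angle}
Let $\C^N$ be the direct sum of two invariant subspaces $E_+$, $E_-$ of a matrix $T$. Suppose that, for some $\kappa>0$ and $\delta\in(0,\pi/2]$,
\[
\pm\re(Tf_\pm,f_\pm)\ge\kappa|f_\pm|^2,\quad |(f_+,f_-)|\le\cos\delta\,|f_+||f_-|,\quad f_\pm\in E_\pm.
\]
Let $P\in L^p(\R,\C^{N\times N})$, $1\le p<\infty$, and let $\psi=\psi_++\psi_-$, $\psi_\pm(x)\in E_\pm$, be a nontrivial square integrable solution of $\psi'=(T+P)\psi$. Then:
\begin{itemize}
\item[\rm i)] $\psi$ has no zeros, $\psi(x)\to0$ as $|x|\to\infty$, and there are sequences $x_n^\pm\to\pm\infty$ such that $|\psi_\pm(x_n^\pm)|/|\psi(x_n^\pm)|\to0$.
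\item[\rm ii)] The function $\varphi:=\arg\big(|\psi_+|+\e^{\I\delta}|\psi_-|\big)\in[0,\delta]$ is locally absolutely continuous, $\varphi(x_n^-)\to0$, $\varphi(x_n^+)\to\delta$, and
\begin{equation}\label{diffineq}
\varphi'(x)+2\kappa\,h_\delta(\varphi(x))\le\|P(x)\|\quad\text{for a.e. }x\in\R.
\end{equation}
\item[\rm iii)] If $p=1$, then $\|P\|_1>\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Decompose $g:=P\psi=g_++g_-$ with $g_\pm(x)\in E_\pm$, and set
\[
a:=|\psi_+|,\quad b:=|\psi_-|,\quad Z:=a+\e^{\I\delta}b,\quad Y:=-|g_+|+\e^{\I\delta}|g_-|.
\]
Expanding the squares and using the assumption on $(f_+,f_-)$, we obtain
\begin{equation}\label{YZ}
|\psi|\le|Z|,\qquad \sin\delta\,|g_\pm|\le|Y|\le|g|.
\end{equation}

i) By Gronwall's inequality, $\sup_J|\psi|\le C\inf_J|\psi|$ for all intervals $J$ of length one, with $C$ independent of $J$. Hence $\psi$ has no zeros and, being in $L^2$, tends to zero at infinity. Let $x_n^+$ be a point where $|\psi|$ attains its maximum over $[n,\infty)$. Since $\|\e^{-tT}|_{E_+}\|\le\e^{-\kappa t}$ for $t\ge0$, variation of constants gives
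\[
\psi_+(x)=-\int_x^\infty\e^{(x-y)T}g_+(y)\rd y.
\]
By \eqref{YZ} and H\"older's inequality,
\[
\frac{|\psi_+(x_n^+)|}{|\psi(x_n^+)|}\le\frac1{\sin\delta}\int_{x_n^+}^\infty\e^{-\kappa(y-x_n^+)}\|P(y)\|\rd y\longrightarrow0.
\]
The argument at $-\infty$ is symmetric.

ii) The function $Z$ is locally absolutely continuous and has no zeros, so $\varphi$ is locally absolutely continuous. Its limits along $x_n^\pm$ follow from i). From $\psi_\pm'=T\psi_\pm+g_\pm$ we get, almost everywhere,
\[
a'\ge\kappa a-|g_+|,\qquad b'\le-\kappa b+|g_-|;
\]
note that $a'=0$ a.e.\ on $\{a=0\}$, and likewise for $b$. Therefore
\begin{align*}
|Z|^2\varphi'=\im(\overline ZZ')&=\sin\delta\,(ab'-a'b)\\
&\le-2\kappa\,ab\sin\delta+\sin\delta\,(a|g_-|+b|g_+|)
=-2\kappa\,ab\sin\delta+\im(\overline ZY).
\end{align*}
Since $|Z|\sin\varphi=b\sin\delta$ and $|Z|\sin(\delta-\varphi)=a\sin\delta$, we have $ab\sin\delta=|Z|^2h_\delta(\varphi)$. By \eqref{YZ}, $|\overline ZY|\le|Z|\,\|P\|\,|\psi|\le\|P\|\,|Z|^2$. This proves \eqref{diffineq}.

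iii) Integrating \eqref{diffineq} over $[x_n^-,x_n^+]$ and letting $n\to\infty$, we find
\[
\delta+2\kappa\int_\R h_\delta(\varphi(x))\rd x\le\|P\|_1.
\]
The integral is positive because $\varphi$ is continuous and takes the value $\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
The equation $H\psi=z\psi$ reads
\begin{equation}\label{system}
\psi'=(T(z)+P)\psi,\quad T(z):=\I\begin{pmatrix}0&z+m\\z-m&0\end{pmatrix},\quad P:=-\I\sigma_1V,
\end{equation}
and $\|P(x)\|=\|V(x)\|$. For $z\in\rho(H_0)$ let
\begin{equation}\label{k}
k:=\sqrt{z^2-m^2},\quad\kappa:=\im k>0,\quad\lm:=-\I k,\quad\zeta:=\frac{z+m}{k}.
\end{equation}
The matrix $T(z)$ has the eigenvalues $\pm\lm$, where $\re\lm=\kappa$, with eigenvectors $(\zeta,\mp1)^t$. After normalization their scalar product is $(|\zeta|^2-1)/(|\zeta|^2+1)$, and $|\zeta|^2=|z+m|/|z-m|$. Hence we can choose vectors $e_\pm=e_\pm(z)$ such that
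\begin{equation}\label{epm}
T(z)e_\pm=\pm\lm e_\pm,\quad|e_\pm|=1,\quad(e_+,e_-)=\cos\delta(z).
\end{equation}
Now \eqref{main} is Lemma \ref{angle} iii) with $E_\pm=\C e_\pm$.

If $z\in\sigma(H_0)$, and $z\ne\pm m$ in the case $m>0$, then $\e^{xT(z)}$ is bounded for $x\in\R$. For a nontrivial solution $\psi$ of \eqref{system}, Gronwall's inequality applied to $\e^{-xT(z)}\psi$ then shows that $\inf|\psi|>0$. So there are no eigenvalues in $\sigma(H_0)$, except possibly $\pm m$ when $m>0$. These two points belong to the disks in \eqref{disks}.

It remains to describe the sets $\{\delta(z)<v\}$. If $m=0$, then $\delta(z)=\pi/2$ for all $z$. If $m>0$, then $\delta(z)=\pi/2$ exactly on $\I\R$. This proves ii), iii) and the case $m=0$ of i). For $m>0$ and $v<\pi/2$, by \eqref{delta}, the inequality $\delta(z)<v$ is equivalent to
\[
|z-m|<\tan^2(v/2)\,|z+m|\quad\text{or}\quad|z+m|<\tan^2(v/2)\,|z-m|.
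\]
The first inequality defines an open disk which is symmetric about $\R$ and meets $\R$ in $(m\cos v,m/\cos v)$. This is $K_{mr_v}(mx_v)$, and the second inequality defines its reflection.
\end{proof}

\begin{remark}
The norm of the kernel of $R_0(z)$ is $\e^{-\kappa|x-y|}/\sin\delta(z)$. In our notation, the inequality proved in \cite{CLT} is therefore $\sin\delta(z)\le\|V\|_1$.
\end{remark}

\begin{remark}
Complex scaling by an angle $\phi$ replaces $T(z)$ by $\e^{\I\phi}T(z)$, which has the same eigenvectors. Hence, by Lemma \ref{angle}, the eigenvalues $z\in\rho(H_0)$ of the scaled operator outside its essential spectrum satisfy $\delta(z)<\|V(\e^{\I\phi}\cdot)\|_1$. The resonance enclosures of \cite[Section 5]{CLT} improve accordingly.
\end{remark}

\section{Sharpness of Theorem \ref{thm1} and scalar potentials}\label{secsharp}

We first show that \eqref{main} is the only restriction which $\|V\|_1$ imposes on a non-embedded eigenvalue. Afterwards we solve the same problem for electric and Lorentz scalar potentials.

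\begin{theorem}\label{thmsharp}
If $z\in\rho(H_0)$ and $v>\delta(z)$, then $z\in\sigma_{\rm p}(H)$ for some smooth, exponentially decaying $V$ with $\|V\|_1=v$. Consequently, the union of the sets $\sigma(H)\setminus\sigma(H_0)$ over all $V$ with $\|V\|_1\le v$ equals
\[
\begin{cases}
\big(K_{mr_v}(mx_v)\cup K_{mr_v}(-mx_v)\big)\setminus\sigma(H_0),&0<v<\pi/2,\\
\emptyset,&v=\pi/2,\ m=0,\\
\rho(H_0)\setminus\I\R,&v=\pi/2,\ m>0,\\
\rho(H_0),&v>\pi/2.
\end{cases}
\]
\end{theorem}

The potentials are obtained by prescribing the direction of the eigenfunction. We keep the notation \eqref{k}, \eqref{epm} and write $\delta=\delta(z)$.

\begin{lemma}\label{construct}
Let $z\in\rho(H_0)$. Let $s,t:\R\to\R$ be smooth functions such that $s'$, $t'$ and $s(x)-\nu x$ are bounded, for some $\nu>0$. Then there is a smooth, exponentially decaying $V$ with $z\in\sigma_{\rm p}(H)$ and
\begin{equation}\label{normV}
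\|V(x)\|=\frac{\sin\delta\ |s'(x)+\I t'(x)+2\lm|}{2\,(\cosh s(x)+\cos\delta\,\cos t(x))},\quad x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Set $W:=\e^{s+\I t}$, $u:=e_++We_-$ and $c:=s'+\I t'+2\lm$. Then
\[
|u|^2=2\e^s(\cosh s+\cos\delta\cos t),\qquad u'-T(z)u=-\lm u+c\,We_-.
\]
Write $We_-=\beta u+u^\perp$ with $\beta(x)\in\C$ and $u^\perp\perp u$. Comparing determinants, we find $|u|\,|u^\perp|=|\det(u,We_-)|=\e^s\sin\delta$. Define $V:=\I\sigma_1P$, where
\[
Pf:=c\,|u|^{-2}(f,u)\,u^\perp,\quad f\in\C^2.
\]
Then $\|V\|=|c|\,|u^\perp|/|u|$, which is \eqref{normV}. Since $u'=(T(z)+P)u+(c\beta-\lm)u$, the function
\[
\psi(x):=\exp\Big(\int_0^x(\lm-c\beta)\rd y\Big)\,u(x)
\]
solves \eqref{system}. We have $\beta=O(\e^{s})$ as $x\to-\infty$ and $\beta=1+O(\e^{-s})$ as $x\to+\infty$. Together with $\re\lm=\kappa$ and $\re(\lm-c)=-\kappa-s'$, this gives $|\psi(x)|=O(\e^{-\kappa|x|})$.
\end{proof}

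\begin{proof}[Proof of Theorem {\rm\ref{thmsharp}}]
Let
\[
G(s):=\frac{\sin\delta}{2(\cosh s+\cos\delta)},\quad s\in\R.
\]
The substitution $\varphi=\arg(1+\e^{s+\I\delta})$ maps $\R$ onto $(0,\delta)$, and $\rd\varphi/\!\rd s=G(s)=h_\delta(\varphi)$. Hence
\begin{equation}\label{intG}
\int_\R G(s)^p\rd s=\int_0^\delta h_\delta(\varphi)^{p-1}\rd\varphi,\quad p\ge1.
\end{equation}
Lemma \ref{construct} with $s(x)=\nu x$ and $t=0$ thus yields a potential with $\|V\|_1=|1+2\lm/\nu|\,\delta$. As $\nu$ runs through $(0,\infty)$, this takes every value in $(\delta,\infty)$. The second claim follows from \eqref{main} and the description of the sets $\{\delta(z)<v\}$ in the proof of Theorem \ref{thm1}.
\end{proof}

\begin{remark}
The point interactions in \cite[Example 3.1]{CLT} have eigenvalues on the boundary of the larger disks \eqref{CLTdisks}. This does not contradict Theorem \ref{thm1}. There, a delta-potential with matrix coefficient $M$ is defined by the jump condition $f(0+)=(I+\I\sigma_1M)^{-1}f(0-)$. Integrable potentials $q_n(x)M$, with $q_n\ge0$ of integral one concentrating at the origin, lead instead to $f(0+)=\exp(-\I\sigma_1M)f(0-)$. Discrepancies of this type are well known for Dirac operators, see \cite{Se}.
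\end{remark}

For scalar potentials the enclosures are smaller, and they persist beyond $\pi/2$.

\begin{theorem}\label{thmscalar}
Let $m>0$, $v>0$ and $z\in\rho(H_0)$.
\begin{itemize}
\item[\rm i)] There is a complex-valued $q$ with $\|q\|_1\le v$ and $z\in\sigma_{\rm p}(H_0+qI)$ if and only if $z=\pm m\cos\theta$ for some $\theta\in\C$ with $|\theta|<v$.
\item[\rm ii)] There is a complex-valued $q$ with $\|q\|_1\le v$ and $z\in\sigma_{\rm p}(H_0+q\sigma_3)$ if and only if $z=\pm m/\cos\theta$ for some $\theta\in\C$ with $|\theta|<v$.
\end{itemize}
In particular, for every $q\in L^1(\R)$ all eigenvalues of $H_0+qI$ satisfy $|z|\le m\cosh\|q\|_1$.
\end{theorem}

\begin{proof}
Conjugation with the unitary matrix $\sigma_1\sigma_3$ maps $H_0+qI$ to $-(H_0-qI)$ and $H_0+q\sigma_3$ to $-(H_0+q\sigma_3)$. So we may assume that $\re z\ge0$. In case ii) the point $z=0$ is never an eigenvalue. Indeed, $\psi_1\pm\I\psi_2$ then solve the scalar equations $y'=\pm(m+q)y$, which have no nontrivial solutions in $L^2(\R)$. We parametrize the remaining points as follows:
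\begin{align*}
\text{i)}\quad&z(\theta):=m\cos\theta,&\Omega&:=\{0<\re\theta<\pi/2\},&\Gamma_0&:=\I\R;\\
\text{ii)}\quad&z(\theta):=m/\cos\theta,&\Omega&:=\{|\re\theta|<\pi/2,\ \im\theta>0\},&\Gamma_0&:=[-\pi/2,\pi/2].
\end{align*}
Let $\Gamma_1:=\partial\Omega\setminus\Gamma_0$, so that $|\re\theta|=\pi/2$ on $\Gamma_1$. In both cases $z(\cdot)$ maps $\Omega$ onto $\{\re z>0\}\setminus[m,\infty)$. It maps $\Gamma_1$ onto $\I\R$ in case i) and onto $\I\R\setminus\{0\}$ in case ii). If $\theta\in\Omega\cup\Gamma_1$ and $z(\theta')=\pm z(\theta)$, then $\theta'\in\pm\theta+\pi\Z$ and hence $|\theta'|\ge|\theta|$. It is therefore enough to prove, for $\theta\in\Omega\cup\Gamma_1$, that
\begin{equation}\label{goal}
z(\theta)\in\sigma_{\rm p}(H)\implies\|q\|_1>|\theta|,
\end{equation}
and that $z(\theta)$ is an eigenvalue for potentials with $\|q\|_1$ arbitrarily close to $|\theta|$.

To treat both cases at once, we set
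\begin{align*}
\text{i)}\quad&u:=(\psi_1+\psi_2,\ \psi_1-\psi_2)^t,&\gamma&:=\I m,&\tilde q&:=\I q;\\
\text{ii)}\quad&u:=(\psi_1+\I\psi_2,\ \psi_1-\I\psi_2)^t,&\gamma&:=z(\theta),&\tilde q&:=-q.
\end{align*}
Then \eqref{system} with $z=z(\theta)$ becomes
\begin{equation}\label{usystem}
u'=\gamma\begin{pmatrix}\cos\theta&-1\\1&-\cos\theta\end{pmatrix}u-\tilde q\,\sigma_3u.
\end{equation}
The constant part has the eigenvectors $f_\pm:=(\e^{\mp\I\theta/2},\e^{\pm\I\theta/2})^t$ with eigenvalues $\pm\lm$, where $\lm=-\I\gamma\sin\theta$. This is $m\sin\theta$ in case i) and $-\I m\tan\theta$ in case ii), so that indeed $\re\lm>0$ on $\Omega\cup\Gamma_1$. If $u=af_++bf_-$ corresponds to an eigenfunction, then by Lemma \ref{angle} i) the continuous function $W:=b/a:\R\to\C\cup\{\infty\}$ satisfies
\begin{equation}\label{Wlimits}
W(x_n^-)\to0,\qquad W(x_n^+)\to\infty.
\end{equation}

\emph{Step 1: a bound which is sharp near $\Gamma_0$ and at infinity.} Let $\theta\in\Omega\cup\Gamma_1$ and $z(\theta)\in\sigma_{\rm p}(H)$. Since $\sin\theta\,\sigma_3f_\pm=\pm\I(\cos\theta\,f_\pm-f_\mp)$, we have, wherever $W$ is finite,
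\[
W'=-2\lm W+\frac{\I\tilde q}{\sin\theta}\,(1+2W\cos\theta+W^2).
\]
By \eqref{Wlimits}, for each $\eps\in(0,1)$ there is an interval on which $|W|$ passes from $\eps$ to $1/\eps$ and stays between these values. On this interval,
\[
|\sin\theta|\,|W|'\le|q|\,\big(1+2|\cos\theta|\,|W|+|W|^2\big).
\]
Separating variables and letting $\eps\to0$, we obtain
\begin{equation}\label{ell}
\|q\|_1\ge\ell(\theta):=|\sin\theta|\,J(|\cos\theta|),\qquad J(c):=\int_0^\infty\frac{\rd r}{1+2cr+r^2}.
\end{equation}
The function $\ell(\theta)/|\theta|$ extends continuously to $\C$. We have $J(\cos t)=t/\sin t$ for $0<t\le\pi/2$ and $J(\cosh t)=t/\sinh t$ for $t>0$. Hence $\ell(\theta)/|\theta|=1$ on $\Gamma_0$, and $J(c)\sim c^{-1}\log c$ as $c\to\infty$. As $\theta\to\infty$ in $\Omega$, we have $|\sin\theta|\sim|\cos\theta|\sim\frac12\e^{|\im\theta|}$ and $|\theta|\sim|\im\theta|$. Altogether,
\begin{equation}\label{elllimit}
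\ell(\theta)/|\theta|\to1\quad\text{as $\theta\in\Omega$ tends to a point of }\Gamma_0\cup\{\infty\}.
\end{equation}

\emph{Step 2: proof of \eqref{goal} on $\Gamma_1$.} Let $\theta=\pm\pi/2+\I\eta\in\Gamma_1$ and $z(\theta)\in\sigma_{\rm p}(H)$. In both cases $\gamma$ is purely imaginary. From $\lm=\mp\I\gamma\cosh\eta>0$ we see that $\gamma=\pm\I|\gamma|\ne0$, and so $\gamma\cos\theta=|\gamma|\sinh\eta$ is real. By \eqref{usystem},
\[
(u_2\overline{u_1})'=\gamma\,|u|^2+2\I\,(\im\tilde q)\,u_2\overline{u_1}.
\]
Let $\Theta(x):=2\int_0^x\im\tilde q\rd y$. Multiplying by $\e^{-\I\Theta}$ and integrating over $\R$, we get
\begin{equation}\label{meanzero}
\int_\R\e^{-\I\Theta(x)}|u(x)|^2\rd x=0.
\end{equation}
Suppose that $|\Theta-\Theta_0|\le\pi/2$ on $\R$ for some constant $\Theta_0$. Since $|u|>0$, \eqref{meanzero} forces $\cos(\Theta-\Theta_0)\equiv0$. Then $\Theta$ is constant by continuity, which contradicts \eqref{meanzero}. Hence the oscillation of $\Theta$ exceeds $\pi$, and
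\begin{equation}\label{impart}
\|\im\tilde q\|_1>\pi/2.
\end{equation}

Next, wherever $X:=u_2/u_1$ is finite and nonzero, it satisfies
\begin{equation}\label{riccati}
X'/X=\gamma\,(X+X^{-1})-2\gamma\cos\theta+2\tilde q.
\end{equation}
By \eqref{Wlimits}, $X(x_n^\pm)\to\e^{\mp\I\theta}$, so $y:=\log|X|$ satisfies $y(x_n^\pm)\to\pm\eta$. We take real parts in \eqref{riccati} and use $|\im(X+X^{-1})|\le2\sinh|y|$. At almost all points where $|y|\le|\eta|$, this gives
\[
\sgn(\eta)\,y'\le2|\gamma|\,(\sinh|y|-\sinh|\eta|)+2|\re\tilde q|\le2|\re\tilde q|.
\]
If $\eta\ne0$, then for each $\eps\in(0,1)$ there is an interval on which $y$ passes from $-(1-\eps)\eta$ to $(1-\eps)\eta$ and stays between these values. Thus $\|\re\tilde q\|_1\ge|\eta|$, which is trivially true for $\eta=0$. Together with \eqref{impart},
\[
\|q\|_1\ge\Big|\int_\R\big(|\im\tilde q|+\I\,|\re\tilde q|\big)\rd x\Big|>\sqrt{\pi^2/4+\eta^2}=|\theta|.
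\]

\emph{Step 3: proof of \eqref{goal} in $\Omega$.} Fix $q\ne0$. Let $r(\theta)$ be the spectral radius of the compact Birman--Schwinger operator $Q(z(\theta))$ of Proposition \ref{BS}. Vesentini's theorem \cite{Ve} states that the logarithm of the spectral radius of a holomorphic function with values in a Banach algebra is subharmonic (possibly identically $-\infty$). Hence
\[
F(\theta):=\log\frac{|\theta|\,r(\theta)}{\|q\|_1}
\]
is subharmonic in a neighbourhood of $\Omega\cup\Gamma_1$.

If $r(\theta)>0$, then $Q(z(\theta))$ has an eigenvalue $\mu$ with $|\mu|=r(\theta)$, and so $z(\theta)$ is an eigenvalue of $H_0-\mu^{-1}V$. Steps 1 and 2, applied to $-q/\mu$, show that
\[
F(\theta)\le\log\big(|\theta|/\ell(\theta)\big)\quad\text{in }\Omega,\qquad F<0\quad\text{on }\Gamma_1.
\]
By \eqref{elllimit} and upper semicontinuity, the upper limit of $F|_\Omega$ is nonpositive at every point of $\partial\Omega\cup\{\infty\}$, and negative on $\Gamma_1$. The strong maximum principle gives $F<0$ in $\Omega$. If $z(\theta)\in\sigma_{\rm p}(H)$, then $r(\theta)\ge1$, and \eqref{goal} follows.

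\emph{Step 4: sharpness.} Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=-1$ on $[1,\infty)$. For $\theta\in\Omega\cup\Gamma_1$ and $\eps>0$ set
\[
\xi(x):=\theta\,\chi(x/\eps),\qquad\tilde q:=\tfrac{\I}{2}\,\xi'-\gamma\,(\cos\xi-\cos\theta).
\]
Then $\tilde q$ is supported in $[0,\eps]$, $\|\tilde q\|_1\le|\theta|+O(\eps)$, and $X:=\e^{\I\xi}$ solves \eqref{riccati}. Let $u_1\ne0$ solve $u_1'=(\gamma\cos\theta-\tilde q-\gamma X)u_1$. Then $u:=(u_1,Xu_1)^t$ solves \eqref{usystem}. It is a multiple of $\e^{\lm x}f_+$ for $x\le0$ and of $\e^{-\lm x}f_-$ for $x\ge\eps$, so $z(\theta)$ is an eigenvalue.

The last claim follows from $|\cos\theta|\le\cosh|\theta|$, since the only possible eigenvalues in $\sigma(H_0)$ are $\pm m$.
\end{proof}

\section{Slowly decaying potentials}\label{secLp}

For $V\in L^p$ with $p>1$, the second term in \eqref{diffineq} becomes essential. For $z\in\rho(H_0)$, with $\delta=\delta(z)$ and $\kappa=\im\sqrt{z^2-m^2}$, we define $\beta_p(z)>0$ by
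\[
\beta_p(z)^p:=p^p\Big(\frac{2\kappa}{p-1}\Big)^{p-1}\int_0^{\delta}h_\delta(\varphi)^{p-1}\rd\varphi.
\]
For example, $\beta_2(z)^2=4\kappa\,(1-\delta\cot\delta)$.

\begin{theorem}\label{thmLp}
Let $1<p<\infty$ and $z\in\rho(H_0)$.
\begin{itemize}
\item[\rm i)] If $V\in L^p(\R,\C^{2\times2})$ and $z\in\sigma(H)$, then $\|V\|_p\ge\beta_p(z)$.
\item[\rm ii)] If $m=0$ or $z^2\in\R$, then $z\in\sigma_{\rm p}(H)$ for some $V$ with $\|V\|_p=\beta_p(z)$.
\item[\rm iii)] In all cases, $z\in\sigma_{\rm p}(H)$ for some $V$ with $\|V\|_p\le3\beta_p(z)$.
\end{itemize}
In particular, for $m=0$ the optimal enclosure is the strip
\begin{equation}\label{strip}
|\im z|^{p-1}\le\frac{(p-1)^{p-1}}{p^p}\Big(\int_0^{\pi/2}\sin^{p-1}t\rd t\Big)^{-1}\|V\|_p^p.
\end{equation}
\end{theorem}

\begin{proof}
i) For $M\ge0$, the maximum of $(M-y)y^{p-1}$ over $y\ge0$ is $(p-1)^{p-1}p^{-p}M^p$. Hence Lemma \ref{angle} ii), applied to \eqref{system}, implies
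\[
\varphi'\,\big(2\kappa h_\delta(\varphi)\big)^{p-1}\le\frac{(p-1)^{p-1}}{p^p}\,\|V(x)\|^p.
\]
We integrate over $[x_n^-,x_n^+]$ and let $n\to\infty$. For $m=0$ we have $\delta=\pi/2$, $\kappa=|\im z|$ and $2h_\delta(\varphi)=\sin2\varphi$, which gives \eqref{strip}.

ii) Let $\nu:=2\kappa/(p-1)$ and $\omega:=2\re k$, so that $\nu+2\lm=p\nu-\I\omega$. By \eqref{intG}, the function $x\mapsto p\nu\,G(\nu x)$ has $L^p$-norm $\beta_p(z)$. Lemma \ref{construct} with $s=\nu x$, $t=0$ yields a potential with
\begin{equation}\label{choiceA}
\|V\|_p=\sqrt{1+\omega^2/(p\nu)^2}\ \beta_p(z).
\end{equation}
This settles the case $z^2\in\R$, in which $\omega=0$. If $m=0$, then $\cos\delta=0$, and the choice $s=\nu x$, $t=\omega x$ gives $\|V(x)\|=p\nu\,G(\nu x)$.

iii) If $|\omega|\le\frac52p\nu$, the claim follows from \eqref{choiceA}. Otherwise we take
\[
t(x)=\omega x,\qquad s(x)=\nu x+\frac{p\nu}{\omega}\sin\omega x,
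\]
so that $s'+\I t'+2\lm=p\nu(1+\cos t)$. We have $|(\log G)'|\le1$ and
\[
2(\cosh s+\cos\delta\cos t)-(1+\cos t)(\cosh s+\cos\delta)=(1-\cos t)(\cosh s-\cos\delta)\ge0.
\]
Hence \eqref{normV} gives $\|V(x)\|\le2p\nu\,G(s(x))\le2\e^{2/5}\,p\nu\,G(\nu x)$, and $2\e^{2/5}<3$.
\end{proof}

\begin{remark}
Since $G(s)\ge\frac14\sin\delta\,\cosh^{-2}(s/2)$, we have
\[
\int_\R G^p\rd s\ge4^{1-p}\sin^p\delta\int_0^1(1-y^2)^{p-1}\rd y>\frac{4^{1-p}}{p}\sin^p\delta.
\]
Thus $\beta_p(z)>\sin\delta\,\big(p\kappa/(2p-2)\big)^{(p-1)/p}$ for all $p$ and $z$. The right hand side is the lower bound of \cite[Corollary 4.6]{CLT}. For $m=0$ and $p=2$, the strip $|\im z|\le\|V\|_2^2$ obtained there shrinks to $|\im z|\le\frac14\|V\|_2^2$.
\end{remark}

\begin{remark}
For $z\in[0,m)$, the function $p\nu\,G(\nu x)$ is the optimal potential found in \cite{DGPV} for sign-definite electric potentials. So at these points non-Hermitian matrix potentials do no better. For $m>0$ and $z^2\notin\R$ we do not know the exact value of the least $L^p$-norm.
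\end{remark}

\section{Weighted resolvent estimates and applications}\label{secBS}

Inequality \eqref{main} is a bound on the spectral radius of the Birman--Schwinger operator. In this section we show that the same bound holds for its norm, and we draw two consequences.

\begin{theorem}\label{thmBS}
For $z\in\rho(H_0)$ and every nonnegative function $w\in L^2(\R)$,
\begin{equation}\label{wRw}
\|wR_0(z)w\|\le\frac{\|w\|_2^2}{\delta(z)}.
\end{equation}
For each $z$ the constant $1/\delta(z)$ is best possible.
\end{theorem}

\begin{proof}
The operator $K:=wR_0(z)w$ is Hilbert--Schmidt, and $K^*=wR_0(\bar z)w$. We may assume that $\mu:=\|K\|>0$. Choose unit vectors $g_1,g_2$ with $Kg_1=\mu g_2$ and $K^*g_2=\mu g_1$. The functions $\psi^{(1)}:=R_0(z)wg_1$ and $\psi^{(2)}:=R_0(\bar z)wg_2$ are square integrable, and $w\psi^{(1)}=\mu g_2$, $w\psi^{(2)}=\mu g_1$. Hence $\Psi:=(\psi^{(1)},\psi^{(2)})^t$ is a nontrivial solution of
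\[
\Psi'=\begin{pmatrix}T(z)&0\\0&T(\bar z)\end{pmatrix}\Psi+\frac{\I w^2}{\mu}\begin{pmatrix}0&\sigma_1\\\sigma_1&0\end{pmatrix}\Psi.
\]
The numbers $\kappa$ and $\delta$ are the same for $z$ and $\bar z$. So Lemma \ref{angle} applies in $\C^4$ with $E_\pm=\C e_\pm(z)\oplus\C e_\pm(\bar z)$, and it gives $\|w\|_2^2/\mu>\delta(z)$.

If $V$ is as in Theorem \ref{thmsharp} and $w:=\|V(\cdot)\|^{1/2}$, then $\|wR_0(z)w\|\ge1$ by Proposition~\ref{BS}, while $\|w\|_2^2$ is as close to $\delta(z)$ as we wish.
\end{proof}

For $\|V\|_1<1$ the next statement goes back to Syroid, see \cite[Remark 2.4]{CLT}. By Theorem \ref{thmsharp}, the number $\pi/2$ cannot be replaced by a larger one.

\begin{corollary}
If $m=0$ and $\|V\|_1<\pi/2$, then $H$ is similar to $H_0$.
\end{corollary}

\begin{proof}
We use the following result of Kato \cite[Theorems 1.5 and 5.1]{Ka}. Let $A$, $B$ be closed densely defined operators such that the domains of $A$ and $B^*$ contain that of $H_0$. If $AR_0(z)A^*$ and $B^*R_0(z)B$ are uniformly bounded for $z\notin\R$ and $\sup_{z\notin\R}\|AR_0(z)B\|<1$, then the operator with resolvent \eqref{resolvent} is similar to $H_0$. For the factorization $V=BA$ of Section \ref{secH}, all three norms are at most $2\|V\|_1/\pi<1$ by \eqref{wRw}.
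\end{proof}

Now let $n\ge2$, and let $\alpha_0,\dots,\alpha_n$ be anticommuting Hermitian $N\times N$ matrices with $\alpha_j^2=I$. We consider $D_0:=-\I\sum_{j=1}^n\alpha_j\partial_j+m\alpha_0$ in $L^2(\R^n)\otimes\C^N$ and write $x=(x_1,x')$. In \cite{DFS}, a bounded enclosure with unspecified constants is proved for potentials whose mixed norms, as in \eqref{mixed} below, are small in all $n$ coordinate directions. If only one direction is controlled, the optimal enclosure is as follows.

\begin{corollary}
Let $0<v<\pi/2$ and
\[
S_v:=\bigcup_{\mu\ge m}\big(K_{\mu r_v}(\mu x_v)\cup K_{\mu r_v}(-\mu x_v)\big).
\]
If $V\in L^\infty(\R^n,\C^{N\times N})$ satisfies
\begin{equation}\label{mixed}
\int_\R\esssup_{x'\in\R^{n-1}}\|V(x_1,x')\|\rd x_1\le v,
\end{equation}
then $\sigma(D_0+V)\subset\overline{S_v}$. Every point of $S_v$ belongs to $\sigma(D_0+V)$ for some such $V$.
\end{corollary}

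\begin{proof}
The Fourier transform in $x'$ decomposes $D_0$ into the fibres $-\I\alpha_1\partial_1+M(\xi)$, where $M(\xi):=m\alpha_0+\sum_{j\ge2}\xi_j\alpha_j$. The Hermitian matrix $M(\xi)$ anticommutes with $\alpha_1$, and its square is $\mu^2:=m^2+|\xi|^2$. Hence a unitary matrix independent of $x_1$ transforms the fibre into $N/2$ copies of the operator \eqref{H0} with mass $\mu$. Let $\delta_\mu(z)$ be the corresponding angle \eqref{delta}.

Let $z\notin\overline{S_v}$. Then $z\in\rho(D_0)$ and $\delta_\mu(z)>v$ for all $\mu\ge m$. Since $\delta_\mu(z)$ is continuous in $\mu$ and tends to $\pi/2$ as $\mu\to\infty$, we have $\inf_{\mu\ge m}\delta_\mu(z)>v$. Let $w(x_1)^2$ be the integrand in \eqref{mixed}, with $w\ge0$. Applying \eqref{wRw} in each fibre, we get $\|w(D_0-z)^{-1}w\|<1$. As $V=wUw$ with $\|U\|\le1$, it follows that $I+V(D_0-z)^{-1}$ is invertible, so $z\in\rho(D_0+V)$.

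Conversely, let $z\in K_{\mu r_v}(\pm\mu x_v)$ with $\mu\ge m$. If $z\in\sigma(D_0)$, take $V=0$. Otherwise choose $\xi$ with $m^2+|\xi|^2=\mu^2$. By Theorem \ref{thmsharp}, there is a bounded $V=V(x_1)$ satisfying \eqref{mixed} for which the perturbed fibre at $\xi$ has an eigenfunction $\psi$ with eigenvalue $z$. For $0\ne\chi\in C_0^\infty(\R^{n-1})$, the functions $f_R:=\psi(x_1)\e^{\I\xi\cdot x'}\chi(x'/R)$ satisfy $\|(D_0+V-z)f_R\|_2/\|f_R\|_2\to0$ as $R\to\infty$.
\end{proof}

\section{The operator $H$ for potentials in $L^p(\R)$}\label{secH}

For completeness, we prove the Birman--Schwinger principle in the form used above; compare \cite{Ka} and \cite[Section 6]{CLT}. This section does not depend on the preceding results. Let $V\in L^p(\R,\C^{2\times2})$, $1\le p<\infty$, and $w:=\|V(\cdot)\|^{1/2}$. We factorize $V=BA$ with $A:=w$ and $B:=V/w$, where $B:=0$ on $\{w=0\}$. With $k$, $\zeta$ as in \eqref{k}, we regard $R_0(z)$ as convolution with
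\begin{equation}\label{kernel}
\frac{\I}{2}\begin{pmatrix}\zeta&\sgn x\\\sgn x&\zeta^{-1}\end{pmatrix}\e^{\I k|x|}.
\end{equation}

\begin{proposition}\label{BS}
The operator $Q(z):=AR_0(z)B$ is compact and depends holomorphically on $z\in\rho(H_0)$. A point $z\in\rho(H_0)$ is an eigenvalue of $H$ if and only if $-1$ is an eigenvalue of $Q(z)$. Otherwise $z\in\rho(H)$, and
\begin{equation}\label{resolvent}
(H-z)^{-1}=R_0(z)-R_0(z)B\,(I+Q(z))^{-1}AR_0(z).
\end{equation}
\end{proposition}

\begin{proof}
The kernel \eqref{kernel} is a holomorphic function of $z$ with values in $L^1\cap L^\infty$. By Young's inequality, $R_0(z):L^1+L^2\to L^2\cap L^\infty$ is bounded and holomorphic. For $g\in L^1+L^2$, the function $R_0(z)g$ is the only square integrable solution of $-\I\sigma_1f'+(m\sigma_3-z)f=g$. Since $w\in L^2+L^\infty$, the maps $A:L^2\cap L^\infty\to L^2$ and $B:L^2\to L^1+L^2$ are bounded. So $Q(z)$ is bounded and holomorphic. Restricting $A$ and $B$ to the set $\{w>\eps\}$ changes $Q(z)$ by $O(\eps)$ in norm and produces a Hilbert--Schmidt operator. Hence $Q(z)$ is compact.

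Let $g\in L^2$. If $(H-z)f=g$, then $f$ is bounded, by Gronwall's inequality on intervals of length one. Thus $y:=Af\in L^2$ and $f=R_0(z)(g-By)$, whence
\[
(I+Q(z))\,y=AR_0(z)g.
\]
Conversely, if $y\in L^2$ solves this equation, then $f:=R_0(z)(g-By)$ satisfies $Af=y$ and therefore $(H-z)f=g$. So the solutions of the two equations are in bijection, and the claims follow from the Fredholm alternative.
\end{proof}

\begin{remark}
The proof uses only $V=BA$ and $\|A(x)\|,\|B(x)\|\le w(x)$. It therefore also applies to the factorization by polar decomposition, for which \eqref{resolvent} is the definition of $H$ in \cite{CLT}. Hence the two definitions of $H$ agree.
\end{remark}

\end{document}
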